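\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Neuwirth surfaces for twisted alternating knots and closed 3-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Neuwirth conjecture for knots obtained from alternating knots by twisting three or more strands at least twice, and for all knots of braid index three.
\end{abstract}

\maketitle

\section{Introduction}

A {\em Neuwirth surface} for a knot $K$ in $S^3$ is a closed surface $F\supset K$ that meets the exterior $E(K)$ in a connected, incompressible and boundary incompressible surface.
Neuwirth~\cite{N} conjectured that every non-trivial knot has one.
We settle the conjecture for two classes of knots.
We do not settle it in general; see~\cite[Remark 5.19]{K} for its recent status.

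Culler and Shalen~\cite{CS} found a separating essential surface in every non-trivial knot exterior, but without control of its slope or its number of boundary components.
The conjecture holds for torus knots, for alternating knots~\cite{A}, and for knots with a suitable state surface~\cite{O}.
Ozawa and Rubinstein~\cite{OR} added Montesinos knots and generalized arborescently alternating knots, among others.
In almost all of these cases, $F$ comes from the boundary of a neighborhood of a non-orientable spanning surface.
Dunfield~\cite{D} showed that a hyperbolic knot need not have an essential non-orientable spanning surface; his example is a highly twisted closed braid.
Closed $3$-braids are semiadequate~\cite{S}, so~\cite{O} applies to those that are neither positive nor negative.
However, every braid becomes positive after enough full twists.

Our surfaces are designed for such twisting.
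Let $D$ be a diagram of $K$ on a sphere $P$, and let $C$ be a link disjoint from $K$.
We call $C$ {\em sparse} if each of its components meets $P$, transversely and away from $D$, and every arc in $P$ that joins two different points of $C\cap P$ crosses at least three edges of $D$, counted with multiplicity.

\begin{thm}\label{thm:twist}
Let $D$ be an alternating diagram of a knot $K$ and let $C$ be a sparse link.
Assume that $D$ is prime or that $C$ meets $P$ in exactly two points.
If a surgery on $C$ whose coefficients all lie in $\mathbb Q\setminus\mathbb Z$ yields $S^3$, then the image $K'$ of $K$ has a Neuwirth surface.
In particular, this holds when $C$ is an unknot and $K'$ is obtained from $K$ by $d$ full twists along $C$, with $|d|\ge 2$.
\end{thm}

When $C$ meets $P$ twice, the diagram need not be reduced and $K$ may be trivial.
We use this freedom to prove the second result.

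\begin{thm}\label{thm:braid}
Every non-trivial knot that is the closure of a $3$-braid has a Neuwirth surface.
\end{thm}

A related construction appears in the work of Ishikawa, Mattman, Namiki and Shimokawa~\cite{IMNS}.
They found new essential surfaces for alternating knots by gluing a piece made of twisted bands to a piece that winds many times, given by the constant edgepaths of Hatcher and Oertel~\cite{HO}.
The winding piece prevents a compressing disk from closing up.
Our construction also has a winding piece, which we place in a surgery solid torus.
The resulting surface is a tubed surface in the manner of~\cite{FF}.
Its analysis rests on the checkerboard decomposition of Aumann~\cite{A} and Menasco~\cite{Me}.
When $C$ consists of circles perpendicular to $P$, links of the form $K\cup C$ are the generalized augmented alternating links studied by Blair~\cite{B} and Adams~\cite{Ad}.

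Section~\ref{sec:knots} fixes notation for diagrams.
We construct the candidate surfaces in Section~\ref{sec:surf} and find their slopes in Section~\ref{sec:bdy}.
The two theorems are proved in Sections~\ref{sec:twist} and~\ref{sec:braid}.

\section{Alternating diagrams and sparse links}\label{sec:knots}

From here through Section~\ref{sec:twist}, $D\subset P$ is an alternating diagram of a knot $K$, and $C=C_1\cup\dots\cup C_k$ is a sparse link with $k\ge1$.
The surgery coefficient of $C_i$ is $a_i/d_i$ in lowest terms, with $d_i\ge2$, and $V_i$ is the solid torus that replaces $N(C_i)$.
A meridian $\mu_i$ of $C_i$ winds $d_i$ times around $V_i$.

Color the regions of $D$ black and white in checkerboard fashion.
The points of $C\cap P$ are called {\em punctures}, and a region that contains one is called {\em pierced}.
Since $C$ is sparse,
\begin{itemize}
\item[(S1)] no region contains two punctures;
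\item[(S2)] no two pierced regions are adjacent;
\item[(S3)] no region is adjacent to two different pierced regions.
\end{itemize}
Here two regions are adjacent if they share an edge.

\begin{dfn}
A {\em splitting curve} is a simple closed curve in $P$ that avoids the punctures and meets $D$ transversely in exactly two points, lying on different edges.
The diagram $D$ is {\em prime} if it has no splitting curve.
The pair $(D,C)$ is {\em prime} if either $D$ is prime, or there are exactly two punctures and every splitting curve separates them.
\end{dfn}

\begin{lem}\label{lem:edge}
If $(D,C)$ is prime, then a pierced region shares at most one edge with any other region.
\end{lem}

\begin{proof}
Otherwise there is a splitting curve $\gamma$ passing through the two regions.
Then $D$ is not prime, so there are exactly two punctures.
Moving $\gamma$ across the puncture in the pierced region gives a second splitting curve.
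One of the two curves does not separate the punctures, a contradiction.
\end{proof}

Let $S$ be the black checkerboard surface.
Let $N(S)$ be a thin normal $I$-bundle over $S$ in which the fibers over $K$ are collapsed to points.
Then $K$ lies on $\partial N(S)$, and $\partial N(S)\setminus K$ is the orientation double cover of $S\setminus K$.
Put $H=S^3\setminus\operatorname{int}N(S)$.

We recall the standard decomposition of $H$; see~\cite{A,Me}.
Each white region $\omega$ gives a disk $\Delta_\omega$ properly embedded in $H$.
These disks cut $H$ into two balls $B^+$ and $B^-$, lying above and below $P$.
Let $\omega^\pm\subset\partial B^\pm$ be the two copies of $\Delta_\omega$.
As $D$ is alternating, $K\cap\partial B^+$ consists of the overpasses and $K\cap\partial B^-$ of the underpasses.
Thus each sphere carries one arc for each crossing, joining the disks of the two white corners at that crossing.

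The disks and arcs form the planar graph of the white regions, with fat vertices.
Its complement in $\partial B^\pm$ has one disk $b^\pm$ for each black region $b$.
The arcs along which $b^\pm$ meets $\omega^\pm$ are called {\em corners} of $b^\pm$.
They correspond bijectively to the edges of $D$ shared by $b$ and $\omega$.
The link $C$ meets $b^\pm$, or $\omega^\pm$, once if the corresponding region is pierced, and misses it otherwise.

\section{Candidate surfaces}\label{sec:surf}

We take $N(C)$ to meet $N(S)$ in the fibers over small disks around the black punctures.
Put $S_0=S\setminus\operatorname{int}N(C)$, and let $N(S_0)$ be the part of $N(S)$ over $S_0$.

\begin{dfn}
In the surgered manifold, let $Y$ be the union of $N(S_0)$ and those $V_i$ for which $C_i$ meets $S$.
Let $X$ be the closure of the complement of $Y$.
The {\em candidate surface} given by $S$ is $F=\partial X=\partial Y$.
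\end{dfn}

Thus $X$ is the union of $H\setminus\operatorname{int}N(C)$ and the remaining $V_i$.
The surface $F$ is closed and contains $K'$.
We write $R=F\setminus K'$.

\begin{lem}\label{lem:conn}
We have $\chi(R)<0$.
If $S$ is non-orientable, or if some $C_i$ meets $S$ exactly once, then $R$ is connected.
\end{lem}

\begin{proof}
The surface $R$ is the orientation double cover of the connected surface $S_0\setminus K$, with annuli from the tori $\partial V_i$ attached along their boundaries.
The cover is connected if $S$ is non-orientable.
If $S$ is orientable and $C_i$ meets $S$ once, then the annulus in $\partial V_i$ joins the two sheets.

Next, $\chi(R)=2\chi(S_0)$ and $\chi(S)=2-n$, where $n$ is the number of white regions.
An arc between two given punctures that crosses as few edges as possible visits no region twice.
If there is a black puncture, such an arc starting there visits at least two white regions, so $\chi(S_0)<\chi(S)\le0$.
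If all punctures are white, such an arc visits at least three white regions, so $\chi(S_0)=\chi(S)<0$.
\end{proof}

We will test both sides of $F$ with the following form of the outermost arc argument.

\begin{lem}\label{lem:cut}
Let $M$ be a compact $3$-manifold, $R$ an open subset of $\partial M$, and $Q$ a properly embedded, two-sided, $\pi_1$-injective surface in $M$.
Let $M'$ and $R'$ be the results of cutting $M$ and $R$ along $Q$.
Suppose that
\begin{enumerate}
\item each component of $R'$ is $\pi_1$-injective in $M'$, and
\item whenever a path in $R'$ has its ends on a copy $Q_0\subset\partial M'$ of a component of $Q$ and is homotopic in $M'$, rel ends, into $Q_0$, it is also homotopic in $R'$, rel ends, into $R'\cap Q_0$.
\end{enumerate}
Then each component of $R$ is $\pi_1$-injective in $M$.
\end{lem}

\begin{proof}
Suppose not.
Among loops that are essential in $R$, null-homotopic in $M$ and transverse to $Q$, choose $\ell$ meeting $Q$ as few times as possible.
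Extend $\ell$ to a map $f$ of a disk, transverse to $Q$.
Since $Q$ is two-sided and $\pi_1$-injective, we can redefine $f$ so that $f^{-1}(Q)$ contains no circles.
By (1), $f^{-1}(Q)$ is not empty.
An outermost arc cuts off a subpath of $\ell$ to which (2) applies.
Homotope this subpath into $R\cap Q$ and push it to the other side of $Q$.
This removes two intersection points, contrary to the choice of $\ell$.
\end{proof}

The first side contains the winding pieces.

\begin{lem}\label{lem:inside}
Each component of $R$ is $\pi_1$-injective in $Y$.
\end{lem}

\begin{proof}
Let $Q$ be the union of the annuli along which $N(S_0)$ meets the solid tori.
The core of each annulus is a boundary component of $S_0$ other than $K$, and it winds $d_i$ times around the adjacent $V_i$.
So the annuli are $\pi_1$-injective on both sides, and hence in $Y$.
We check the conditions of Lemma~\ref{lem:cut}.

In $N(S_0)$, the surface $R'$ is a covering space of $S_0\setminus K$, which gives (1).
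A path as in (2) projects to a path that is homotopic, rel ends, into a boundary circle of $S_0\setminus K$.
Lifting that homotopy gives (2).

In $V_i$, the components of $R'$ are annuli winding $d_i$ times, which gives (1).
Condition (2) is clear for a path with both ends on the same boundary circle of such an annulus.
Now consider the universal cover of $V_i$.
Its boundary is a cylinder divided into strips, which cover annuli of $Q$ and annuli of $R'$ alternately.
There are at least $d_i\ge2$ strips of each kind.
So a path crossing an annulus of $R'$ lifts to a path joining two different strips over $Q$.
Such a path is not homotopic into $Q$, and (2) holds.
\end{proof}

The second side is controlled by the diagram.

\begin{lem}\label{lem:outside}
If $(D,C)$ is prime, then each component of $R$ is $\pi_1$-injective in $X$.
\end{lem}

\begin{proof}
Let $Q$ be the union of the disks $\Delta_\omega$ for the unpierced white regions $\omega$.
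Let $Z$ and $R'$ be the results of cutting $X$ and $R$ along $Q$.
To describe $Z$, glue the two manifolds $B^\pm\setminus\operatorname{int}N(C)$ along the annuli
\[
A_\omega=\Delta_\omega\setminus\operatorname{int}N(C),\qquad \omega\text{ pierced},
\]
and call the result $Z_0$.
Then $Z$ is the union of $Z_0$ and the solid tori $V_j$ with $C_j\cap S=\emptyset$.

We first claim that every meridian $\mu_i$ lying on $\partial Z_0$ has infinite order in $H_1(Z)$.
Let $s_j\subset\partial Z_0$ be the boundary of a meridian disk of $V_j$, and suppose that $n\mu_i=\sum_jn_js_j$ in $H_1(Z_0)$.
For a given $j$, choose a white region $\omega$ pierced by $C_j$.
By (S1), the intersection number with $A_\omega$ is $\pm d_j$ on $s_j$, and it is zero on $\mu_i$ and on the other curves $s_l$.
Hence every $n_j$ is zero.
Taking the linking number with $C_i$ now gives $n=0$, as claimed.

Next we describe the components of $R'$.
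We continue to write $b^\pm$ for $b^\pm\setminus\operatorname{int}N(C)$, and call it a {\em piece}.
It is an annulus if $b$ is pierced and a disk otherwise.
In $R'$ the pieces are joined to one another in two ways: along corners at pierced white regions, and by tubes on $\partial N(C)$ running between consecutive black punctures.

By (S2), an annular piece has no corner at a pierced white region, and it meets exactly one end of one tube.
By (S3) and Lemma~\ref{lem:edge}, a disk piece has at most one corner at a pierced white region.
So each component of $R'$ is
\begin{itemize}
\item[(a)] a single disk piece;
\item[(b)] a disk $b^+\cup c^-$, made of two disk pieces joined along one corner; or
\item[(c)] an annulus, made of two annular pieces and a tube, whose core is a meridian $\mu_i$.
\end{itemize}
Condition (1) of Lemma~\ref{lem:cut} now follows from the claim.

For (2), let $\alpha$ be a path in $R'$ that is homotopic in $Z$, rel ends, into $\omega^+$, where $\omega$ is unpierced.
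The case of $\omega^-$ is the same.
Both ends of $\alpha$ lie on pieces in $\partial B^+$, and in fact on the same piece $b^+$.
This is clear in cases (a) and (b), and follows from (S3) in case (c).
The component of $R'$ deformation retracts to $b^+$, so we may assume that $\alpha\subset b^+$.
Close $\alpha$ by a path in $\omega^+$ to get a loop $\hat\alpha$, which is null-homotopic in $Z$.

Suppose that the ends of $\alpha$ lie on different corners of $b^+$.
Then $b$ and $\omega$ share two edges, so $b$ is unpierced by Lemma~\ref{lem:edge}.
Hence $\hat\alpha$ is homotopic in $B^+\setminus\operatorname{int}N(C)$ to a copy of the splitting curve through these edges.
Since $(D,C)$ is prime, there are exactly two punctures and this curve separates them.
So $\hat\alpha$ is homologous to a meridian of $C$, contradicting the claim.

Therefore both ends lie on one corner.
If $b^+$ is a disk, then $\alpha$ is homotopic in $b^+$ into that corner.
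If $b^+$ is an annulus, then $\hat\alpha$ is homologous to $n\mu_i$, where $n$ is the number of times $\alpha$ winds around $b^+$.
The claim gives $n=0$, and again $\alpha$ is homotopic in $b^+$ into the corner.
This verifies (2).
\end{proof}

\section{Calculation of boundary slopes}\label{sec:bdy}

As $K'$ lies on $F$, the surface $F\cap E(K')$ has two boundary components, of integral slope.
We record this slope in the case of twisting.
It is not needed for the theorems, but it shows that our surfaces need not come from spanning surfaces of $K'$.

\begin{lem}\label{lem:slope}
Suppose that $C$ is an unknot with linking number $l$ with $K$, and that $K'$ is obtained by $d$ right-handed full twists along $C$.
If $S$ has boundary slope $r$, then $F\cap E(K')$ has boundary slope $r+dl^2$.
\end{lem}

\begin{proof}
On $\partial N(K)$, the curves of $F$ are parallel to the curve of $S$.
The twisting homeomorphism of $S^3\setminus\operatorname{int}N(C)$ carries the slope $r$ of $K$ to the slope $r+dl^2$ of $K'$; see~\cite[Section 9.H]{R}.
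\end{proof}

Spanning surfaces have even slope.
So when $d$ and $l$ are odd, $F$ is not the boundary of a neighborhood of a spanning surface of $K'$.

As an example, let $D$ be the closure of the $3$-braid $\sigma_1\sigma_2^{-1}$ and let $C$ be its axis.
The checkerboard surfaces are M\"obius bands of slopes $\pm2$, each met once by $C$.
They give twice-punctured tori of slopes $9d\pm2$.
For $d=2$ the knot $K'$ is the $(-2,3,7)$ pretzel knot, and we recover its known toroidal slopes $16$ and $20$.

\section{Proof of Theorem~\ref{thm:twist}}\label{sec:twist}

\begin{prop}\label{prop:main}
Suppose that $(D,C)$ is prime and that the surgery yields $S^3$.
Let $S$ be a checkerboard surface that is non-orientable, or that meets some component of $C$ exactly once.
Then the candidate surface given by $S$ is a Neuwirth surface for $K'$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:conn}, $F\cap E(K')$ is connected and has negative Euler characteristic.
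A compressing disk would lie in $X$ or in $Y$, so there is none by Lemmas~\ref{lem:inside} and~\ref{lem:outside}.
The manifold $E(K')$ is irreducible with torus boundary.
In such a manifold, a connected, orientable, incompressible surface that is boundary compressible is an annulus.
Hence $F\cap E(K')$ is boundary incompressible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
We use induction on the number $c$ of crossings of $D$.
Since $C$ is sparse, $c>0$.

Suppose first that $(D,C)$ is prime.
The slopes of the two checkerboard surfaces of an alternating diagram differ by $2c$.
So one of them has non-zero slope, and is non-orientable.
Color it black and apply Proposition~\ref{prop:main}.

Otherwise there are exactly two punctures, and some splitting curve bounds a disk $E\subset P$ containing neither.
Replace $D\cap E$ by an arc without crossings.
The result is an alternating diagram $D_1$, of a knot $K_1$, with fewer crossings.
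Any arc between the punctures can be moved off $E$ without increasing its number of intersections with $D_1$.
So $C$ is sparse for $D_1$.

A thin ball around $E$ misses $C$.
Therefore $K'$ is the connected sum of the image $K_1'$ of $K_1$ and another knot, possibly trivial.
By induction, $K_1'$ has a Neuwirth surface.
Ozawa and Rubinstein~\cite{OR} proved that if a knot has a Neuwirth surface, then so does its connected sum with any knot.
Hence $K'$ has one.

The last assertion of the theorem is the case of $-1/d$ surgery on an unknot.
\end{proof}

\section{Proof of Theorem~\ref{thm:braid}}\label{sec:braid}

Let $\Delta=\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$.
Conjugation by $\Delta$ exchanges $\sigma_1$ and $\sigma_2$, and the full twist $\Delta^2$ is central.
By Murasugi's classification~\cite{Mu}, every $3$-braid is conjugate, for some integer $d$, to one of
\begin{enumerate}
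\item $\Delta^{2d}w$, where $w$ is a word in $\sigma_1$ and $\sigma_2^{-1}$ containing both letters;
\item $\Delta^{2d}\sigma_2^n$, with $n\in\mathbb Z$;
\item $\Delta^{2d}\sigma_1^{-n}\sigma_2^{-1}$, with $n\in\{1,2,3\}$.
\end{enumerate}

Theorem~\ref{thm:twist} does not cover a single full twist.
For that case we use the following special case of a result of Ozawa~\cite{O}, also stated in~\cite[Section 2.3]{OR}.
Smooth all crossings of a knot diagram by the same Kauffman smoothing.
Suppose that each crossing joins two different state circles, and that the state is not the Seifert state.
Then the knot has a non-orientable spanning surface that is algebraically incompressible and boundary incompressible.
The boundary of a neighborhood of this surface is a Neuwirth surface.

\begin{lem}\label{lem:one}
Let $w$ be as in {\rm(1)}.
If the closure of $\Delta^2w$ is a knot, then it has a Neuwirth surface.
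\end{lem}

\begin{proof}
After conjugation, $w=\sigma_1^{n_1}\sigma_2^{-1}\cdots\sigma_1^{n_m}\sigma_2^{-1}$ with $m\ge1$ and all $n_i\ge0$.
If $m=1$, the identity $\Delta^2=\sigma_1^2\sigma_2\sigma_1^2\sigma_2$ gives $\Delta^2w=\sigma_1^{n_1+2}\sigma_2\sigma_1^2$.
The closure is the $(2,n_1+4)$ torus knot, and the standard torus is a Neuwirth surface.

Let $m\ge2$.
We have
\[
\sigma_2^{-1}\sigma_1^{n_2}\sigma_2^{-1}\Delta^2
=(\sigma_2^{-1}\Delta)\,\sigma_2^{n_2}\,(\Delta\sigma_2^{-1})
=\sigma_1\sigma_2^{n_2+2}\sigma_1.
\]
So $\Delta^2w$ is conjugate to $\sigma_2^{n_2+2}u$, where $u$ is a word in $\sigma_1$ and $\sigma_2^{-1}$ of length at least two that begins and ends with $\sigma_1$.
In the closure of this braid, smooth the positive crossings against the orientation and the negative crossings along it.
These are all the same Kauffman smoothing, and the state is not the Seifert state.

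There is one small state circle between each two consecutive letters of $\sigma_2^{n_2+2}$, and one between each two consecutive occurrences of $\sigma_1$ in $u$.
The remaining arcs form a single large circle.
Since $\sigma_1$ and $\sigma_2$ each occur at least twice, a positive crossing joins two different small circles, or joins a small circle to the large one.
A negative crossing lies between two occurrences of $\sigma_1$ in $u$.
It joins the small circle there to the third strand, which is part of the large circle.
Thus Ozawa's result applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
The closure of a braid of type (2), or of type (3) with $n=2$, is not a knot.
The other braids of type (3) are conjugate to $(\sigma_1\sigma_2)^{3d-1}$ or $(\sigma_1\sigma_2)^{3d-2}$.
Their closures are torus knots, which have Neuwirth surfaces when they are non-trivial.

Consider type (1).
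If $d=0$, the knot is alternating and the conclusion is known~\cite{A,OR}.
The case $d=1$ is Lemma~\ref{lem:one}.
The case $d=-1$ reduces to it by taking the mirror image and conjugating by $\Delta$.

Finally, let $|d|\ge2$.
The closure of $w$ is an alternating knot diagram $D$.
The braid axis $C$ meets $P$ in two points, and every arc between them crosses all three strands.
So $C$ is sparse.
Our knot is obtained from $D$ by $d$ full twists along $C$, and Theorem~\ref{thm:twist} completes the proof.
\end{proof}

\end{document}
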